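\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,mathtools}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\A{\mathbb A}
\def\D{\mathbb D}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\LO}{L\Omega}
\newcommand{\nil}{\mathrm{nil}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Perf}{Perf}
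\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Hodge numbers and $K$-theory of Hessenberg varieties]{Hodge numbers and algebraic $K$-theory of regular Hessenberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a regular Hessenberg variety in an arbitrary Lie type. In general it is singular and not normal. We express the cohomology of every exterior power of the cotangent complex of $X$ in terms of the dot action of the Weyl group. It follows that the Hodge numbers $h^{p,q}(X)$ vanish for $q>p$, and that $h^{p,p}(X)$ is constant in the family of regular Hessenberg varieties, although the Betti numbers are not. We also give an integral formula for all the algebraic $K$-groups of $X$. In particular, the Grothendieck group of vector bundles on $X$ equals its topological $K$-group, the negative $K$-groups vanish, and $K_1$ detects whether $X$ is smooth.
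\end{abstract}

\maketitle

\section{Introduction}
The regular Hessenberg varieties attached to a Hessenberg space form a flat family of subvarieties of the flag variety. Its general member is smooth (\cite{DMPS}), and the Weyl group acts on the cohomology of that member by Tymoczko's dot action (\cite{Tymoczko}). The special members are singular and can fail to be normal (\cite{Kostant96}, \cite{InskoYong}). Their singular cohomology retains only a small part of the dot action: it is the ring of invariants of a parabolic subgroup (\cite{AHHM}, \cite{AHMMS}, \cite{BrosnanChow}, \cite{BalibanuCrooks}). On the side of coherent sheaves, Abe--Fujita--Zeng (\cite{AFZ}) proved that every member $X$ satisfies
\begin{align}\label{eq:AFZ}
H^q(X,\cO_X)=0\quad(q>0),\qquad \Pic(X)\cong H^2(X;\Z).
\end{align}
In this paper, we extend the first statement to differential forms of all degrees, and the second to the whole of algebraic $K$-theory. Both invariants turn out to recover the cohomology classes which are lost in the degeneration.

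Let us fix the setting. Let $G$ be a simply connected semisimple group over $\C$, with a Borel subgroup $B$, a maximal torus $T\subset B$, and Weyl group $W$. Write $\g\supset\fb\supset\ft$ for the Lie algebras. For a $B$-stable subspace $H\subseteq\g$ containing $\fb$ and a regular element $x\in\g$, put
\begin{align*}
X(x,H)=\{gB\in G/B\mid \Ad(g^{-1})x\in H\}.
\end{align*}
Our formulas have two ingredients. The first depends only on $H$. It is the graded $W$-algebra
\begin{align*}
V=\bigoplus_kV^k,\qquad V^k=H^{2k}(X(s,H);\Q),
\end{align*}
where $s$ is regular semisimple. The second depends only on $x$. It is the $W$-algebra
\begin{align*}
C_x=\C[\ft]\big/\big(P-P(x)\ \big|\ P\in\C[\ft]^W=\C[\g]^G\big)
\end{align*}
of dimension $|W|$. When $x$ is nilpotent, this is the coinvariant algebra.

For a scheme $X$ over $\C$, let $\LO^p_X$ be the $p$-th derived exterior power of its cotangent complex, and set $h^{p,q}(X)=\dim H^q(X,\LO^p_X)$. These are the usual Hodge numbers if $X$ is smooth. We always have $\LO^0_X=\cO_X$, and $\LO^1_X=\Omega^1_X$ if $X$ is a reduced local complete intersection. Here is our first main result.

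\begin{theorem}\label{intro:Hodge}
Let $X=X(x,H)$ be a regular Hessenberg variety. For all $p$ and $q$, we have
\begin{align*}
H^q(X,\LO^p_X)\cong\bigoplus_{k=0}^{p}\Big(V^k\otimes H^{q-k}(\LO^{p-k}_{C_x})\Big)^W.
\end{align*}
In particular, $h^{p,q}(X)=0$ for $q>p$, and $h^{p,p}(X)=\dim V^p$ does not depend on $x$. Moreover, there is an isomorphism of graded rings
\begin{align*}
\bigoplus_pH^p(X,\LO^p_X)\cong(V\otimes C_x)^W.
\end{align*}
\end{theorem}

The case $p=0$ is the vanishing in \eqref{eq:AFZ}. For the Peterson variety of rank $n$, the Betti numbers add up to $2^n$, while the numbers $h^{p,p}$ add up to $|W|$. In Lie type $A$, the weights of a one-dimensional torus on these groups give the $q$-Eulerian polynomials of Shareshian--Wachs (Corollary \ref{cor:weights}).

There are general theorems on the constancy of Hodge numbers in flat families, but they reach only the case $p=0$ of Theorem \ref{intro:Hodge}. That case is covered by a theorem of Koll\'ar--Kov\'acs (\cite{KollarKovacs}). For $p\geq1$, the theorem of Friedman--Laza (\cite{FriedmanLaza}) requires $p$-Du Bois singularities, and these are normal.

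Our second main result concerns the algebraic $K$-groups of perfect complexes. We denote by $\fm_x$ the nilradical of $C_x$, and write $X_R=X\times\Spec R$ for a $\C$-algebra $R$.

\begin{theorem}\label{intro:K}
Let $X=X(x,H)$ be a regular Hessenberg variety. The natural map $K_0(X)\to K^0_{\mathrm{top}}(X)$ is an isomorphism, and $K_i(X)=0$ for $i<0$. For every $i$ and every smooth $\C$-algebra $R$, there is an isomorphism
\begin{align*}
K_i(X_R)\cong\big(K_0(X)\otimes K_i(R)\big)\oplus\Big(V\otimes K_i(C_x\otimes_{\C}R,\ \fm_x\otimes_{\C}R)\Big)^W,
\end{align*}
which is natural in $R$.
\end{theorem}

This holds integrally. The relative $K$-group on the right is a $\Q$-vector space, which Goodwillie's theorem (\cite{Goodwillie}) identifies with relative cyclic homology. As a consequence, every regular Hessenberg variety is $K_0$-regular, and it is $K_1$-regular exactly when it is smooth (Corollary \ref{cor:regularity}). See \cite{Shen} for the general relation between $K$-regularity and singularities. When $G=\mathrm{SL}_3(\C)$ and $X$ is a surface, $X$ is a sextic del Pezzo surface, and Theorem \ref{intro:K} can be read off from Kuznetsov's semiorthogonal decomposition (\cite{Kuznetsov}).

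Both proofs begin with the support theorem for the family of all Hessenberg varieties. It was conjectured by Brosnan, and proved by B\u{a}libanu--Crooks (\cite{BalibanuCrooks}) in type $A$ and by Precup--Sommers (\cite{PrecupSommers}) in general. It is a statement about constructible sheaves, and their stalks do not see the nilpotent elements of $C_x$. We therefore convert it into statements about coherent sheaves on the smooth total space, and pass to the singular fiber only afterwards. For Theorem \ref{intro:Hodge} we use Saito's theory (\cite{Saito88}) and the Grothendieck dual of a formula of Laumon (\cite{Laumon}). For Theorem \ref{intro:K} we use convolution algebras as in Chriss--Ginzburg (\cite{CG}). The idea of lifting the decomposition theorem to algebraic correspondences goes back to Corti--Hanamura (\cite{CortiHanamura}).

We point out two limitations. For $p\geq2$, we do not know whether the vanishing and the constancy in Theorem \ref{intro:Hodge} hold for the underived sheaves $\Omega^p_X$. Also, our formulas take the dot action as their input, and they do not address the positivity conjectures about its character.

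\bigskip
\section{Background and notation}\label{sec:background}
\subsection{Regular Hessenberg varieties}
Let $n$ be the rank of $G$, and let $\alpha_1,\dots,\alpha_n$ be the simple roots, with root vectors $E_{\alpha_i}$. We denote by $\g_{\rm rs}\subset\g_{\rm reg}\subset\g$ the open sets of regular semisimple elements and of regular elements. A \textbf{Hessenberg space} is a $B$-stable subspace $H\subseteq\g$ containing $\fb$. We put $d=\dim H/\fb$. The variety
\begin{align*}
\fX(H)\coloneqq\{(gB,x)\in G/B\times\g\mid\Ad(g^{-1})x\in H\}\cong G\times_BH
\end{align*}
is smooth of dimension $\dim\g+d$, and the projection $\pi_H\colon\fX(H)\to\g$ is projective. For $x\in\g_{\rm reg}$, we define the \textbf{regular Hessenberg variety} $X(x,H)$ to be the scheme-theoretic fiber $\pi_H^{-1}(x)$. By \cite{AFZ}, it is an integral scheme provided that
\begin{align}\label{eq:dagger}
\g_{-\alpha_i}\subseteq H\quad(1\leq i\leq n).\tag{$\dagger$}
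\end{align}
Our two main theorems hold for these schemes whether or not \eqref{eq:dagger} is satisfied.

\begin{theorem}[\cite{DMPS}, \cite{Precup13}, \cite{Precup18}]\label{thm:paving}
For $x\in\g_{\rm reg}$, the scheme $X(x,H)$ has dimension $d$, and its underlying variety is paved by affine spaces. The morphism $\pi_H$ is smooth over $\g_{\rm rs}$, and the fibers over $\g_{\rm rs}$ have Euler characteristic $|W|$.
\end{theorem}

A morphism between smooth varieties whose fibers have the expected dimension is flat. Hence $\pi_H$ is flat over $\g_{\rm reg}$. The paving shows that, for $s\in\g_{\rm rs}$, the variety $X(s,H)$ has no odd cohomology, and that $V^k$ is of Hodge type $(k,k)$.

\subsection{The family over the Kostant slice}\label{subsec:slice}
Let $N_0=\sum_iE_{\alpha_i}$, and let $S\subset\g$ be the Kostant slice through $N_0$. By \cite{Kostant63}, it lies in $\g_{\rm reg}$ and meets every regular orbit exactly once, the action map $G\times S\to\g$ is smooth, and the adjoint quotient restricts to an isomorphism $S\cong\ft/W$. We write
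\begin{align*}
\mu\colon\ft\to S
\end{align*}
for the quotient map. It is finite and flat, and its fiber over $x\in S$ is $\Spec C_x$. By Chevalley's theorem, $C_x$ is the regular representation of $W$. Conjugate elements have isomorphic Hessenberg varieties, so we may assume that $x\in S$ whenever it is convenient. Put $S^\circ=S\cap\g_{\rm rs}$ and
\begin{align*}
Y_H\coloneqq\fX(H)\times_{\g}S.
\end{align*}

\begin{lemma}\label{lem:slice}
The scheme $Y_H$ is smooth of pure dimension $n+d$, and $Y_H\to S$ is flat and projective. Moreover, $Y_{\fb}\cong\ft$ over $S$.
\end{lemma}

\begin{proof}
By equivariance, $G\times Y_H$ is the base change of $G\times S\to\g$ along $\pi_H$. It is thus smooth over $\fX(H)$, and so $Y_H$ is smooth. Flatness and projectivity are inherited from $\pi_H$. The map $G\times_B\fb\to\fb/[\fb,\fb]=\ft$ restricts to a finite $S$-morphism $Y_{\fb}\to\ft$, which is an isomorphism over $S^\circ$. Every component of $Y_{\fb}$ dominates $S$ by flatness. So this morphism is finite and birational onto a normal variety, and hence is an isomorphism.
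\end{proof}

In particular, $X(x,\fb)\cong\Spec C_x$.

\subsection{The dot action and the support theorem}
Over $\g_{\rm rs}$, the Grothendieck--Springer map $\pi_{\fb}$ is a Galois covering with group $W$. The monodromy of $\pi_H$ factors through this group and coincides with the dot action (\cite{BrosnanChow}, \cite[Sect.~1]{BalibanuCrooks}). Thus we have isomorphisms of local systems
\begin{align}\label{eq:local systems}
R^{2k}\pi_{H*}\Q\cong(V^k\otimes\pi_{\fb*}\Q)^W\quad\text{on }\g_{\rm rs}
\end{align}
which respect cup products. Here and below, tensor products with $V$ are taken over $\Q$, and $W$ acts diagonally.

\begin{theorem}[Precup--Sommers \cite{PrecupSommers}]\label{thm:support}
Every simple summand in the decomposition theorem for $R\pi_{H*}\Q$ has support $\g$.
\end{theorem}

This is stated in \cite{PrecupSommers} for simple $G$ and complex coefficients. Supports are unchanged by extending the coefficients, and the semisimple case follows by taking products.

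By Theorem \ref{thm:support}, $R\pi_{H*}\Q$ is the direct sum of the shifted intermediate extensions of the local systems \eqref{eq:local systems}. This applies to $H=\fb$ as well, so that the action of $W$ extends to $R\pi_{\fb*}\Q$. We obtain
\begin{align}\label{eq:decomposition}
R\pi_{H*}\Q\cong\bigoplus_{k=0}^d(V^k\otimes R\pi_{\fb*}\Q)^W[-2k]\quad\text{on }\g.
\end{align}

\bigskip
\section{Differential forms and filtered direct images}\label{sec:forms}
In this section, $f\colon Y\to S$ is any projective morphism between smooth varieties of pure dimensions $m$ and $n$, and $d=m-n$. We show how to recover the direct images of the relative derived forms from a filtered $\cD$-module.

The cotangent complex of $f$ is $[f^*\Omega^1_S\to\Omega^1_Y]$, placed in degrees $-1$ and $0$. Its $p$-th derived exterior power $\LO^p_{Y/S}$ is represented by a Koszul complex (\cite[Ch.~I, 4.3.1]{Illusie}), whose term in degree $-r$ is
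\begin{align}\label{eq:Koszul}
\Omega^{p-r}_Y\otimes f^*(\Sym^rT_S)^\vee\qquad(0\leq r\leq p).
\end{align}
In local coordinates $t_1,\dots,t_n$ on $S$, the differential is $\sum_a(f^*dt_a\wedge\,\cdot\,)\otimes\iota_a$, where $\iota_a$ is the transpose of multiplication by $\partial/\partial t_a$. We set $\LO^p_{Y/S}=0$ for $p<0$.

We regard $\omega_Y$ as a filtered right $\cD_Y$-module with $\gr^F_{-m}\omega_Y=\omega_Y$, and denote its filtered direct image by $f_+(\omega_Y,F)$. Let $\D=R\mathcal{H}om_{\cO_S}(\,\cdot\,,\omega_S)$.

\begin{lemma}\label{lem:Laumon}
For every integer $p$, there is an isomorphism
\begin{align*}
Rf_*\LO^p_{Y/S}\cong\D\big(\gr^F_{p-m}f_+(\omega_Y,F)\big)[p-d]
\end{align*}
in the derived category of coherent sheaves on $S$. It commutes with the automorphisms of $Y$ over $S$.
\end{lemma}

\begin{proof}
The de Rham complex $\Omega_Y^{\bullet+m}\otimes\cD_Y$ is a filtered resolution of $\omega_Y$. Hence
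\begin{align*}
f_+(\omega_Y,F)=Rf_*\big(\Omega_Y^{\bullet+m}\otimes f^*\cD_S\big),\qquad
F_j(\Omega^i_Y\otimes f^*\cD_S)=\Omega^i_Y\otimes f^*F_{j+i}\cD_S.
\end{align*}
Taking the graded piece with $j=p-m$, we get $\gr^F_{p-m}f_+(\omega_Y,F)=Rf_*\mathcal{K}$. Here $\mathcal{K}$ is the complex with
\begin{align*}
\Omega_Y^{m-p+r}\otimes f^*\Sym^rT_S\qquad(0\leq r\leq p)
\end{align*}
in degree $r-p$, and with differential $\sum_a(f^*dt_a\wedge\,\cdot\,)\otimes\partial/\partial t_a$. This is Laumon's formula (\cite{Laumon}, see also \cite{PopaSchnell}).

The wedge product $\Omega_Y^{m-p+r}\otimes\Omega_Y^{p-r}\to\omega_Y$ is a perfect pairing. Under it, $\mathcal{K}$ is the transpose of the complex \eqref{eq:Koszul}, up to signs. That is, $\mathcal{K}\cong R\mathcal{H}om(\LO^p_{Y/S},\omega_Y)[p]$. Since $f^!\omega_S=\omega_Y[d]$, Grothendieck duality gives
\begin{align*}
Rf_*\mathcal{K}\cong\D(Rf_*\LO^p_{Y/S})[p-d].
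\end{align*}
The claim follows by applying $\D$. Every step is natural for automorphisms of $Y$ over $S$.
\end{proof}

If $f$ is smooth, then $\LO^p_{Y/S}\cong\Omega^p_{Y/S}$ and $\mathcal{K}\cong\Omega^{d-p}_{Y/S}\otimes f^*\omega_S[p]$. In that case, the lemma is relative Serre duality.

\bigskip
\section{Hodge numbers}\label{sec:Hodge}
We now put $Y=Y_H$ and $m=n+d$, and let $f\colon Y\to S$ be the family over the Kostant slice.

\subsection{Direct images of derived forms}
The following is the version of Theorem \ref{intro:Hodge} for the family.

\begin{theorem}\label{thm:family}
For every $p\geq0$, we have
\begin{align*}
Rf_*\LO^p_{Y/S}\cong\bigoplus_{k=0}^p\big(V^k\otimes\mu_*\LO^{p-k}_{\ft/S}\big)^W[-k].
\end{align*}
In particular, $R^qf_*\LO^p_{Y/S}=0$ for $q>p$, and
\begin{align}\label{eq:top}
R^pf_*\LO^p_{Y/S}\cong(V^p\otimes\mu_*\cO_{\ft})^W
\end{align}
is a vector bundle.
\end{theorem}

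\begin{proof}
We use two results of Saito. First, $f_+(\omega_Y,F)$ is strict, its cohomology modules underlie polarizable Hodge modules $M^j$, and
\begin{align}\label{eq:Saito}
f_+(\omega_Y,F)\cong\bigoplus_j(M^j,F)[-j]
\end{align}
in the filtered derived category, by an isomorphism which induces the identity on cohomology (\cite[Th\'eor\`eme 5.3.1]{Saito88}, see also \cite{PopaSchnell}). Second, a polarizable Hodge module with strict support $S$ is determined by the variation of Hodge structure which it defines on a dense open subset (\cite[Theorem 3.21]{Saito90}).

Let $N$ be the Hodge module underlying $\mu_+(\omega_{\ft},F)$. It has an action of $W$. It also has strict support $S$, since $\mu$ is finite and surjective and $\ft$ is smooth and connected. By proper base change and Lemma \ref{lem:slice}, the restriction of \eqref{eq:decomposition} to $S$ reads
\begin{align*}
Rf_*\Q[m]\cong\bigoplus_{l=0}^d(V^l\otimes\mu_*\Q[n])^W[d-2l].
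\end{align*}
So $M^j$ vanishes unless $j=2l-d$ for some $l$, and $M^{2l-d}$ has strict support $S$. Over $S^\circ$, the latter is the variation $R^{2l}f_*\Q$, which is of type $(l,l)$. Therefore \eqref{eq:local systems} extends to an isomorphism of Hodge modules
\begin{align}\label{eq:Hodge modules}
M^{2l-d}\cong(V^l\otimes N)^W(-l).
\end{align}

The Tate twist satisfies $\gr^F_j(N(-l))=\gr^F_{j+l}N$. Put $k=d-l$, so that $p-m+l=(p-k)-n$. Then \eqref{eq:Saito} and \eqref{eq:Hodge modules} give
\begin{align*}
\gr^F_{p-m}f_+(\omega_Y,F)\cong\bigoplus_{k=0}^d\big(V^{d-k}\otimes\gr^F_{(p-k)-n}N\big)^W[2k-d].
\end{align*}
By Lemma \ref{lem:Laumon} for $\mu$, we have a $W$-equivariant isomorphism
\begin{align*}
\D(\gr^F_{(p-k)-n}N)\cong\mu_*\LO^{p-k}_{\ft/S}[k-p].
\end{align*}
Poincar\'e duality is invariant under monodromy, so it identifies the $W$-modules $(V^{d-k})^*$ and $V^k$. Lemma \ref{lem:Laumon} for $f$ now yields
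\begin{align*}
Rf_*\LO^p_{Y/S}\cong\bigoplus_{k=0}^d\big(V^k\otimes\mu_*\LO^{p-k}_{\ft/S}\big)^W[(k-p)+(d-2k)+(p-d)].
\end{align*}
The shift equals $-k$, and the terms with $k>p$ are zero. This proves the formula. The remaining claims follow because each $\LO^r_{\ft/S}$ lies in non-positive degrees, $\LO^0_{\ft/S}=\cO_{\ft}$, and $\mu$ is finite and flat.
\end{proof}

We next check that \eqref{eq:top} can be made compatible with products.

\begin{proposition}\label{prop:ring}
There is an isomorphism of graded $\C[S]$-algebras
\begin{align*}
\bigoplus_pH^p(Y,\LO^p_{Y/S})\cong(V\otimes\C[\ft])^W.
\end{align*}
\end{proposition}

\begin{proof}
Over $S^\circ$, the morphism $f$ is smooth, and the cohomology of the fibers in degree $2p$ is of type $(p,p)$. So $R^pf_*\Omega^p_{Y/S}$ is the de Rham cohomology bundle of degree $2p$ there. Since the Gauss--Manin connection is regular, \eqref{eq:local systems} induces isomorphisms of algebraic vector bundles
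\begin{align*}
c_p\colon R^pf_*\Omega^p_{Y/S}\xrightarrow{\ \sim\ }(V^p\otimes\mu_*\cO_{\ft})^W\quad\text{on }S^\circ,
\end{align*}
and these respect products.

Let us restrict the construction of \eqref{eq:top} to $S^\circ$. There, \eqref{eq:Hodge modules} with $l=d-p$ induces $c_{d-p}\otimes\mathrm{id}_{\omega_S}$ on its only non-zero graded piece. By the remark after Lemma \ref{lem:Laumon}, the isomorphism \eqref{eq:top} is then the inverse transpose of $c_{d-p}$, taken with respect to Serre duality on the left and Poincar\'e duality on the right. These two pairings agree up to a non-zero constant. Hence \eqref{eq:top} restricts to a non-zero constant multiple of $c_p$, and so $c_p$ extends to an isomorphism of vector bundles on all of $S$. The extensions respect products because they do so on a dense open set. Since $S$ is affine, we conclude by taking global sections.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{intro:Hodge}$]
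Let $x\in S$. Since $f$ and $\mu$ are flat, the complexes $\LO^r_{Y/S}$ and $\LO^r_{\ft/S}$ restrict on the fibers to $\LO^r_X$ and $\LO^r_{C_x}$, and their derived direct images commute with derived restriction to $x$. Thus Theorem \ref{thm:family} gives
\begin{align*}
R\Gamma(X,\LO^p_X)\cong\bigoplus_{k=0}^p(V^k\otimes\LO^{p-k}_{C_x})^W[-k].
\end{align*}
This is the first claim. The $k$-th summand lies in degrees at most $k$. So the cohomology vanishes in degrees $q>p$, and it is $(V^p\otimes C_x)^W$ in degree $p$. The latter has dimension $\dim V^p$, because $C_x$ is the regular representation.

Finally, $H^p(Y,\LO^p_{Y/S})$ is the top cohomology of $R\Gamma(Y,\LO^p_{Y/S})$. Hence restriction to $X$ induces an isomorphism
\begin{align*}
H^p(Y,\LO^p_{Y/S})\otimes_{\C[S]}\C_x\xrightarrow{\ \sim\ }H^p(X,\LO^p_X),
\end{align*}
where $\C_x$ is the residue field at $x$. Restriction is multiplicative, so the last claim follows from Proposition \ref{prop:ring}.
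\end{proof}

\subsection{Consequences}
Let $W'\subseteq W$ be a parabolic subgroup. By Solomon's theorem (\cite{Solomon}), the $W'$-invariant forms on $\ft$ are exactly the forms on the smooth variety $\ft/W'$. Taking invariants in \eqref{eq:Koszul}, we see that
\begin{align}\label{eq:Solomon}
(\LO^r_{C_x})^{W'}\cong\LO^r_{C_x^{W'}}.
\end{align}
In particular, $(\LO^r_{C_x})^W=0$ for $r>0$.

\begin{corollary}\label{cor:one forms}
Assume \eqref{eq:dagger}, and let $X=X(x,H)$ be a regular Hessenberg variety. Then the sheaf of K\"ahler differentials satisfies $H^q(X,\Omega^1_X)=0$ for $q\neq1$, and $\dim H^1(X,\Omega^1_X)$ is the second Betti number of $X(s,H)$.
\end{corollary}

\begin{proof}
By \cite{AFZ}, $X$ is a reduced local complete intersection, so $\LO^1_X\cong\Omega^1_X$. Since $X(s,H)$ is connected, $V^0$ is the trivial representation. Hence the summand with $k=0$ in Theorem \ref{intro:Hodge} vanishes by \eqref{eq:Solomon}.
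\end{proof}

\begin{corollary}\label{cor:Lefschetz}
Let $\ell\in H^1(X,\LO^1_X)$ be the first Chern class of the restriction of an ample line bundle on $G/B$. For $2p\leq d$, multiplication by $\ell^{d-2p}$ is an isomorphism $H^p(X,\LO^p_X)\to H^{d-p}(X,\LO^{d-p}_X)$.
\end{corollary}

\begin{proof}
The line bundle is defined on $Y$, and its Chern class is a flat section over $S^\circ$. Up to a scalar, $\ell$ therefore corresponds to $\ell_s\otimes1\in(V\otimes C_x)^W$, where $\ell_s\in V^1$ is a $W$-invariant ample class. The claim follows from the hard Lefschetz theorem for $X(s,H)$.
\end{proof}

In the nilpotent case there is a second grading. Let $\rho^\vee$ be the cocharacter of the adjoint group with $\langle\alpha_i,\rho^\vee\rangle=1$ for all $i$. Then $\C^\times$ acts on $Y$ by
\begin{align*}
z\cdot(gB,x)=\big(\rho^\vee(z)^{-1}gB,\ z\Ad(\rho^\vee(z)^{-1})x\big).
\end{align*}
This action preserves the fiber $X(N_0,H)$, and it is the usual scaling on $Y_{\fb}=\ft$. We indicate by a subscript $j$ the subspace on which pullback by $z$ acts as $z^j$.

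\begin{corollary}\label{cor:weights}
Let $X=X(N_0,H)$, and let $C^j$ be the degree $j$ part of the coinvariant algebra. Then $H^p(X,\LO^p_X)_j\cong(V^p\otimes C^j)^W$. In particular, if $G=\mathrm{SL}_{n+1}(\C)$ and $H$ corresponds to the Hessenberg function $h$, then
\begin{align*}
\sum_{p,j}\dim H^p(X,\LO^p_X)_j\ t^pu^j=\sum_{\sigma\in\mathfrak{S}_{n+1}}t^{\mathrm{inv}_h(\sigma)}u^{\mathrm{maj}_h(\sigma)}.
\end{align*}
Here $\mathrm{inv}_h(\sigma)$ is the number of pairs $a<b$ with $\sigma(b)<\sigma(a)\leq h(\sigma(b))$, and $\mathrm{maj}_h(\sigma)$ is the sum of all $a$ with $\sigma(a)>h(\sigma(a+1))$.
\end{corollary}

\begin{proof}
The connected group $\C^\times$ fixes the flat sections of the de Rham bundles pulled back to $\mu^{-1}(S^\circ)$. So the isomorphisms $c_p$ are equivariant when $\C^\times$ acts trivially on $V$, and the first claim follows.

In type $A$, the coefficient of $t^p$ on the left is therefore $\prod_{i=1}^{n+1}(1-u^i)$ times the stable principal specialization of the Frobenius characteristic of $V^p$. By \cite{BrosnanChow}, the graded Frobenius characteristic of $V$ is the image of the chromatic quasisymmetric function of $h$ under the involution $\omega$. Shareshian--Wachs computed this specialization, and obtained the right-hand side (\cite[Theorem 3.1 and Sect.~9]{ShareshianWachs}).
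\end{proof}

\begin{example}\label{eg:A2}
Let $G=\mathrm{SL}_3(\C)$, and let $X$ be the Peterson variety, which is a surface. Here $V^0$ and $V^2$ are trivial, and $V^1=\Q\oplus\Q[\mathfrak{S}_3/\mathfrak{S}_2]$. The $\mathfrak{S}_2$-invariants of the coinvariant algebra form the ring $\C[z]/(z^3)$, whose cotangent complex has $2$-dimensional cohomology in each of the degrees $-1$ and $0$. So Theorem \ref{intro:Hodge} and \eqref{eq:Solomon} give
\begin{align*}
(h^{1,0},h^{1,1},h^{1,2})=(0,4,0),\qquad(h^{2,0},h^{2,1},h^{2,2})=(2,2,1),
\end{align*}
whereas the second Betti number of $X$ is $2$.

Let us verify the second triple directly. The only singular point of $X$ is the base point of $G/B$. On the cell of lower unitriangular matrices with entries $a,b,c$ in positions $(2,1),(3,2),(3,1)$, the equation of $X$ is
\begin{align*}
(a+b)(a^2-c)=a^3.
\end{align*}
This is a singularity of type $A_2$. The Koszul complex of the partial derivatives shows that $\LO^2_X\cong\Omega^2_X$, and that the kernel and the cokernel of $\Omega^2_X\to\omega_X$ both have length $2$. By \eqref{eq:AFZ} and Serre duality, the only cohomology of $\omega_X$ is $H^2(X,\omega_X)=\C$. We obtain $(2,2,1)$ again. The example also shows that $h^{p,q}$ can depend on $x$ when $q<p$.
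\end{example}

\bigskip
\section{Correspondences with the Grothendieck--Springer family}\label{sec:correspondences}
In this section, we realize the decomposition \eqref{eq:decomposition} by classes of coherent sheaves, and then let these classes act on the fibers.

\subsection{The convolution algebra}
Let $M$ be the disjoint union of $\fX(H)$ and $\fX(\fb)$, let $\pi\colon M\to\g$ be the projection, and put $Z=M\times_{\g}M$. We denote by $G_0(Z)$ the Grothendieck group of coherent sheaves on $Z$. Since $M$ is smooth and $\pi$ is proper, $A\coloneqq G_0(Z)\otimes\Q$ is an algebra under the convolution
\begin{align}\label{eq:convolution}
\cF*\cG=Rp_{13*}\big(p_{12}^*\cF\otimes^L_{\cO_{M\times M\times M}}p_{23}^*\cG\big).
\end{align}
Its unit is $e_H+e_{\fb}$, where $e_H$ and $e_{\fb}$ are the classes of the diagonals of the two components of $M$.

\begin{lemma}\label{lem:convolution}
There are algebra isomorphisms
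\begin{align*}
A\cong H^{BM}_*(Z;\Q)\cong\Ext^*(R\pi_*\Q,R\pi_*\Q),
\end{align*}
compatible with the decomposition of $M$ into its two components.
\end{lemma}

\begin{proof}
The second isomorphism is \cite[Theorem 8.6.7]{CG}. The first map is the Riemann--Roch map, which is an algebra homomorphism by \cite[Theorem 5.11.11]{CG}. Both constructions are valid with rational coefficients. The Riemann--Roch map is bijective for a variety paved by affine spaces, so it remains to pave $Z$.

Let $H_1,H_2\in\{H,\fb\}$. A point of $\fX(H_1)\times_{\g}\fX(H_2)$ is a triple $(g_1B,g_2B,x)$ with $x\in\Ad(g_1)H_1\cap\Ad(g_2)H_2$. For $v,w\in W$, the locus where $g_1\in BvB$ and $g_1^{-1}g_2\in BwB$ is isomorphic to the affine space
\begin{align*}
BvB/B\times BwB/B\times(H_1\cap\Ad(w)H_2).
\end{align*}
Ordering the pairs $(v,w)$ compatibly with the Bruhat order, we obtain a paving.
\end{proof}

For $w\in W$, let $a_w\in e_{\fb}Ae_{\fb}$ correspond to the action of $w$ on $R\pi_{\fb*}\Q$. Choose a homogeneous basis of $V$, and let $\varrho(w)$ be the matrix of $w$ in this basis. By \eqref{eq:decomposition}, the complex $R\pi_{H*}\Q$ is the image of the averaging idempotent on a direct sum of shifted copies of $R\pi_{\fb*}\Q$. By Lemma \ref{lem:convolution}, there are thus a row vector $\alpha$ with entries in $e_HAe_{\fb}$ and a column vector $\beta$ with entries in $e_{\fb}Ae_H$ such that
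\begin{align}\label{eq:diagonal}
\alpha*\beta=e_H,\qquad\beta*\alpha=\frac{1}{|W|}\sum_{w\in W}\varrho(w)\,a_w.
\end{align}

A priori, $a_w$ differs from the class of a graph by terms with smaller support. The next lemma shows that these terms disappear on the slice. Note that $Z$ is flat over $\g_{\rm reg}$, so that derived restriction to the part of $Z$ over $S$ is defined on $G_0(Z)$.

\begin{lemma}\label{lem:graph}
The derived restriction of $a_w$ to $Y_{\fb}\times_SY_{\fb}=\ft\times_S\ft$ is $[\cO_{\Gamma_w}]$, where $\Gamma_w=\{(wt,t)\mid t\in\ft\}$.
\end{lemma}

\begin{proof}
The irreducible components of $\ft\times_S\ft$ are the $\Gamma_v$ for $v\in W$. Each is an affine space, so $G_0(\ft\times_S\ft)$ is spanned by the classes $[\cO_{\Gamma_v}]$. Hence a class is determined by its ranks at the generic points of the $\Gamma_v$.

Over $\g_{\rm rs}$, the scheme $\fX(\fb)\times_{\g}\fX(\fb)$ is the disjoint union of the graphs of the covering transformations, and the homology class of $a_w$ is the fundamental class of the graph of $w$. The top-degree term of the Riemann--Roch map is the rank. Thus $a_w$ has rank $1$ on this graph and rank $0$ on the others. Derived restriction to $S^\circ$ preserves these ranks, which proves the claim.
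\end{proof}

\subsection{The action on the fibers}
We use the non-connective $K$-theory of perfect complexes (\cite{TT}) and Weibel's homotopy $K$-theory $KH$ (\cite{Weibel}). Let $K^{\nil}$ be the homotopy fiber of $K\to KH$. For schemes of finite type over $\C$, the theories $K$ and $KH$ agree with finite coefficients (\cite{Weibel}, \cite[Sect.~9]{TT}). So the groups $K^{\nil}_i$ of such schemes are $\Q$-vector spaces.

Fix an integer $i$ and a $\C$-algebra $R$ of finite type. Let $E$ be one of the two functors
\begin{align*}
E(X)=K_i(X_R)\otimes\Q,\qquad E(X)=K_i^{\nil}(X_R).
\end{align*}
Each is an additive invariant of the $\C$-linear dg category $\Perf(X)$ (see \cite{Tabuada}). This means that dg functors induce maps on $E$, and that in an exact triangle of functors the middle term induces the sum of the maps induced by the other two. These maps are natural in $R$.

\begin{proposition}\label{prop:additive}
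For $x\in\g_{\rm reg}$, there is an isomorphism
\begin{align*}
E(X(x,H))\cong\big(V\otimes E(\Spec C_x)\big)^W,
\end{align*}
which is natural in $R$.
\end{proposition}

\begin{proof}
We may assume that $x\in S$. Let $M_x=X(x,H)\sqcup\Spec C_x$ be the fiber of $\pi$. In this proof, we restrict $M$ and $Z$ to $\g_{\rm reg}$. Then $\pi$ and the projections $Z\to M$ are flat.

Let $\cF$ be a bounded complex of coherent sheaves on $Z$, and let $\cF_x$ be its derived restriction to $M_x\times M_x$. Since $M$ is smooth, $\cF$ has finite Tor-dimension over the first factor $M$. As $Z\to M$ is flat, this property survives base change along $M_x\to M$. So $\cF_x$ has finite Tor-dimension over the first factor $M_x$. Since $M_x$ is proper, the formula
\begin{align*}
\Phi_{\cF}(\mathcal{E})=Rp_{1*}(\cF_x\otimes^Lp_2^*\mathcal{E})
\end{align*}
defines an endofunctor of $\Perf(M_x)$, even though $M_x$ is singular.

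The flatness of $Z\to M$ also shows that $Z\times M$ and $M\times Z$ are Tor-independent in $M\times M\times M$. So the tensor product in \eqref{eq:convolution} can be computed on $M\times_{\g}M\times_{\g}M$. All projections from this scheme to the partial products are flat. Base change and the projection formula now give $\Phi_{\cF*\cG}\cong\Phi_{\cF}\circ\Phi_{\cG}$.

By additivity, we obtain an action of $A$ on
\begin{align*}
E(M_x)=E(X(x,H))\oplus E(\Spec C_x),
\end{align*}
in which $e_H$ and $e_{\fb}$ act as the two projections. The action of a class depends only on its derived restriction to the part of $Z$ over $S$. So, by Lemma \ref{lem:graph}, the elements $a_w$ induce the natural action of $W$ on $E(\Spec C_x)$. By \eqref{eq:diagonal}, the map $\beta\colon E(X(x,H))\to V\otimes E(\Spec C_x)$ is injective, and its image is the image of the averaging idempotent.
\end{proof}

\bigskip
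\section{Algebraic $K$-groups}\label{sec:K}
Proposition \ref{prop:additive} computes $K^{\nil}$ with no loss of torsion. It remains to compute $KH$, for which the affine paving is enough. The following lemma is a standard consequence of descent.

\begin{lemma}\label{lem:KH}
Let $X$ be a projective scheme over $\C$ whose underlying variety is paved by affine spaces. Then $KH_0(X)\to K^0_{\rm top}(X)$ is an isomorphism of free abelian groups whose rank is the Euler characteristic $\chi(X)$. For every smooth $\C$-algebra $R$ and every $i$, the product map
\begin{align*}
KH_0(X)\otimes K_i(R)\to KH_i(X_R)
\end{align*}
is an isomorphism.
\end{lemma}

\begin{proof}
The comparison map from $K$ to topological $K$-theory factors through $KH$, since its target is $\A^1$-invariant. As $KH$ ignores nilpotents, we may assume that $X$ is reduced. We use induction on the number of cells. Let $X'\subset X$ be a closed union of cells with $X\setminus X'\cong\A^r$.

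Let $P$ be the closure of the diagonal copy of $\A^r$ in $X\times\P^r$, and put $P'=P\setminus\A^r$. Both projections from $P$ are proper and are isomorphisms over $\A^r$. By cdh descent (\cite{Haesemeyer}), they induce equivalences
\begin{align*}
KH(X_R,X'_R)\simeq KH(P_R,P'_R)\simeq KH(\P^r_R,\P^{r-1}_R)\simeq K(R)
\end{align*}
of $K(R)$-modules. The same excision holds in topological $K$-theory. So both assertions hold for the pair $(X,X')$, and $KH_0(X,X')=\Z$.

Since $KH_{-1}(X,X')=K_{-1}(\C)=0$, the map $KH_0(X)\to KH_0(X')$ is surjective. By the inductive hypothesis, every map $KH_i(X_R)\to KH_i(X'_R)$ is then surjective. So the long exact sequence of the pair breaks into short exact sequences. The topological sequence breaks up as well, since all cells have even real dimension. The five lemma completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{intro:K}$]
Put $C=C_x\otimes_{\C}R$ and $\fm=\fm_x\otimes_{\C}R$. The ideal $\fm$ is nilpotent, and $C/\fm$ is a finite product of copies of the regular ring $R$. Hence $KH(C)\simeq K(C/\fm)$, which means that $K^{\nil}_i(\Spec C)=K_i(C,\fm)$. By Proposition \ref{prop:additive}, we have
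\begin{align}\label{eq:nil}
K_i^{\nil}(X_R)\cong(V\otimes K_i(C,\fm))^W.
\end{align}
The surjection $C\to C/\fm$ splits, and it induces isomorphisms on $K_i$ for $i\leq0$. Thus \eqref{eq:nil} vanishes for $i\leq0$.

Now consider the long exact sequence
\begin{align*}
\cdots\to K_i^{\nil}(X_R)\to K_i(X_R)\to KH_i(X_R)\to K_{i-1}^{\nil}(X_R)\to\cdots.
\end{align*}
It shows that $K_i(X)\cong KH_i(X)$ for $i\leq0$. By Theorem \ref{thm:paving} and Lemma \ref{lem:KH}, we get $K_0(X)\cong K^0_{\rm top}(X)$ and $K_i(X)=0$ for $i<0$. We also see that the composition
\begin{align*}
K_0(X)\otimes K_i(R)\to K_i(X_R)\to KH_i(X_R)
\end{align*}
is an isomorphism for every $i$. So the long exact sequence splits, naturally in $R$. Together with \eqref{eq:nil}, this proves the theorem.
\end{proof}

For $i=1$, the answer involves only the drop of the Euler characteristic in the degeneration.

\begin{corollary}\label{cor:K1}
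Let $X=X(x,H)$ be a regular Hessenberg variety. Naturally in the smooth $\C$-algebra $R$, we have
\begin{align*}
K_1(X_R)\cong K_1(R)^{\oplus\chi(X)}\oplus R^{\oplus(|W|-\chi(X))}.
\end{align*}
\end{corollary}

\begin{proof}
In the notation of the preceding proof, $K_1(C,\fm)=1+\fm$, and the logarithm identifies this group with $\fm_x\otimes_{\C}R$. So it suffices to compute the dimension of $(V\otimes\fm_x)^W$. We have $\dim(V\otimes C_x)^W=\dim V=|W|$. On the other hand, $C_x/\fm_x\cong K_0(C_x)\otimes\C$ as $W$-modules. Proposition \ref{prop:additive} then shows that $\dim(V\otimes C_x/\fm_x)^W$ is the rank of $K_0(X)$, which is $\chi(X)$.
\end{proof}

For the Peterson variety of rank $n$, this gives $K_1(X)\cong(\C^\times)^{2^n}\oplus\C^{|W|-2^n}$. In Example \ref{eg:A2}, the second summand is the nilradical of $\C[z]/(z^3)$.

Recall that $X$ is called \textbf{$K_i$-regular} if $K_i(X)\to K_i(X\times\A^r)$ is an isomorphism for all $r$.

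\begin{corollary}\label{cor:regularity}
Every regular Hessenberg variety $X=X(x,H)$ is $K_0$-regular. Moreover, the following are equivalent.
\begin{itemize}
\item[(1)] $X$ is smooth.
\item[(2)] $X$ is $K_1$-regular.
\item[(3)] $\chi(X)=|W|$.
\end{itemize}
\end{corollary}

\begin{proof}
Take $R$ to be a polynomial ring in Theorem \ref{intro:K} and Corollary \ref{cor:K1}. This gives the first claim and the equivalence of (2) and (3). Smooth varieties are $K_1$-regular, so it remains to show that (3) implies (1).

After conjugation, we can write $x=x_s+\sum_{j\in J}E_{\alpha_j}$ with $x_s\in\ft$, where the roots vanishing on $x_s$ form the subsystem $\Phi_J$ spanned by the $\alpha_j$ with $j\in J$. Let $T_J$ be the connected center of the centralizer of $x_s$. It acts on $X$, and its fixed locus consists of the points $gB\in(G/B)^{T_J}$ with $\Ad(g^{-1})\sum_{j\in J}E_{\alpha_j}\in H$. This locus is preserved by $\rho^\vee(\C^\times)$, whose fixed points in $G/B$ are the points $wB$. Hence $\chi(X)$ is the number of $w\in W$ with $wB\in X$. Condition (3) therefore says that $H$ contains the root space of $w^{-1}\alpha_j$ for all $w\in W$ and $j\in J$. Consequently, no weight of $\g/H$ is $W$-conjugate to a root in $\Phi_J$.

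Suppose that $X$ is singular. Its singular locus is projective and is stable under the Zariski closure of $\exp(\C x)$, which is a connected commutative group. By Borel's fixed point theorem, it contains a point $gB$ such that $y\coloneqq\Ad(g^{-1})x$ lies in $\fb$. At this point, the differential of the equations of $X$ is, up to sign, the map $\g/\fb\to\g/H$ induced by $\ad(y)$. It factors through the endomorphism $\ad(y)$ of $\g/H$. The eigenvalues of this endomorphism are the values of the weights of $\g/H$ on the $\ft$-component of $y$. That component is $W$-conjugate to $x_s$, so all the eigenvalues are non-zero by the previous paragraph. Thus the differential is surjective, and $X$ is smooth at $gB$. This is a contradiction.
\end{proof}

\end{document}
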